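\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}{\emph{Example}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prop}{\textnormal{\textsc{Prop}}}
\newcommand{\Comm}{\textnormal{\textsc{Comm}}}
\newcommand{\Dup}{\textnormal{\textsc{Dup}}}

\title{A short proof of cut-elimination for Herbrand nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herbrand nets are McKinley's proof nets for prenex first-order classical
logic. We give a short, self-contained proof that their cut-reduction,
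which duplicates kingdoms, is weakly normalizing. Each reduction step
replaces the kingdom of a cut by another correct graph, and so preserves
correctness. Termination follows by always working on a cut of greatest
rank with smallest kingdom. The proof uses only elementary facts about
trees, and makes no appeal to the sequent calculus.
\end{abstract}

\section{Introduction}

A classical proof of $\exists x.A$ need not name a witness. By Herbrand's
theorem~\cite{Herbrand}, when $A$ is quantifier-free it does yield
finitely many candidates, one of which must work. Miller's expansion
trees~\cite{Miller} record such candidates for formulae with any number of
quantifiers. If the proof uses lemmas, the candidates have to be computed
by eliminating cuts, and one would like to carry out this computation on
the trees themselves.

McKinley's \emph{Herbrand nets}~\cite{McK} make this possible. They are
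forests of expansion trees and cuts, subject to a switching condition in
the style of linear logic. Three rules reduce their cuts: \Comm{} passes a
witness across a cut, \Dup{} splits a cut with several witnesses, and
\Prop{} removes a quantifier-free cut. A net has no designated subproofs,
so \Dup{} copies a \emph{kingdom}, the smallest subnet containing a given
node. The main theorem of~\cite{McK} says that these rules reduce every
Herbrand net to a cut-free Herbrand net of the same type.

The original proof constructs empires, proves a nesting lemma for empires
and kingdoms, and derives an ordering of the nodes and a splitting lemma.
It removes a quantified cut by an induction on three measures, normalizing
subnets recursively and carrying the results back into the net by means of
substitution and reduction triples. Quantifier-free cuts are then removed
by an induction on sequent derivations, which rests on sequentialization.

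We prove the same theorem, for the same nets and rules, from three
observations.
\begin{itemize}
\item If there is an edge from $u$ to $v$, then some subnet contains $u$
  and omits $v$. It is found by choosing a switching that makes one
  component as small as possible (Lemma~\ref{lem:sep}).
\item All three rules replace the kingdom of the cut by another correct
  graph. After contracting the replaced part to a point, every new
  switching graph is an old one (Lemma~\ref{lem:replace}).
\item A copy of a kingdom is a subnet, so it contains everything that the
  next duplication of the same cut will copy. A suitable cut of greatest
  rank can therefore be split completely without copying any other cut of
  that rank (Lemma~\ref{lem:principal}).
\end{itemize}
No subnet is normalized recursively, and the only termination measure is
the greatest rank of a cut together with the number of cuts of that rank.

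\subsection{Related work}

The nets, the rules and the theorem are McKinley's. Our definitions and
comparisons refer to the arXiv version of~\cite{McK}; a related
development for propositional logic is~\cite{McKcan}. Weak normalization
is also known for Heijltjes's proof forests~\cite{Hei}, and for the
expansion trees with cut of Hetzl and Weller~\cite{HW} and of Aschieri,
Hetzl and Weller~\cite{AHW}. Those systems have different correctness
criteria and different reductions, so their theorems do not apply to
kingdom duplication. Reducing a topmost cut of greatest rank is the
classical strategy for weak normalization~\cite{Prawitz}, and~\cite{AHW}
also works on cuts of greatest rank.

The switching criterion is due to Danos and Regnier~\cite{DR}. The
statements about kingdoms in Section~\ref{sec:subnets} are familiar from
multiplicative linear logic~\cite{BW} and have counterparts in~\cite{McK};
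we prove them afresh. Our minimizing switching is a variant of Girard's
principal switching~\cite{Girard,BW}, chosen without first constructing
the empire. Counting components by counting edges is standard
(see~\cite{FR}), and shrinking a subnet to a point is the idea behind
Danos's contractibility criterion~\cite{Danos}. Di Guardia, Laurent,
Tortora de Falco and Vaux Auclair~\cite{DLTV} use a different extremal
argument, on cycles, to prove sequentialization. None of these results is
assumed below.

\section{Preliminary definitions}

Fix a first-order signature and a set $\T$ of universal axioms. We write
$M$ for first-order terms, $P$ for quantifier-free formulae, $A$ for
prenex formulae and $\bar A$ for the De Morgan dual of $A$. Substitution
avoids capture. By $\T\vDash P$ we mean that $\T$ entails the universal
closure of $P$; this property is preserved by substitution.

\begin{definition}[Typed $\alpha\eps$-terms]
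Typed terms are generated as follows.
\begin{itemize}
\item A nonempty finite set $S$ of \emph{indices} is a \emph{leaf} $S:P$,
  for any quantifier-free $P$.
\item If $t:A[x:=a]$, then $\alpha[a].t:\forall x.A$ is an
  \emph{$\alpha$-node}, with \emph{eigenvariable} $a$.
\item If $t:A[x:=M]$, then $\eps[M].t:\langle\exists x.A\rangle$ is a
  \emph{witness}.
\item If $w_1,\dots,w_n:\langle\exists x.A\rangle$ with $n\geq1$, then
  $(w_1+\dots+w_n):\exists x.A$ is a \emph{sum}.
\item If $t:A$ and $s:\bar A$, then $t\bowtie s:A\bowtie\bar A$ is a
  \emph{cut}. Its \emph{rank} is the number of quantifiers in $A$.
\end{itemize}
The order of summands, and of the two sides of a cut, is immaterial.
\end{definition}

We view a typed term as a tree whose \emph{nodes} are its subterm
occurrences, each with its type. The children of a node are its immediate
subterms.

\begin{definition}
An \emph{annotated sequent} is a finite forest of typed terms in which no
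root is a witness, distinct $\alpha$-nodes have distinct eigenvariables,
and no eigenvariable is free in the type of a non-cut root. Its
\emph{type} is the multiset of the types of its non-cut roots.
\end{definition}

\section{Herbrand nets}

\subsection{Correctness}

By a \emph{graph} we mean a finite directed graph in which some vertices,
each having an incoming edge, are marked as \emph{switched}. A
\emph{switching} $\sigma$ of a graph $G$ keeps one incoming edge at each
switched vertex and all incoming edges at the other vertices. The kept
edges form an undirected multigraph $G_\sigma$ on the vertices of $G$. We
call $G$ \emph{correct} if every $G_\sigma$ is a tree.

\begin{definition}
The \emph{dependency graph} of an annotated sequent $N$ has as vertices
the nodes and the indices of $N$. It has an edge from each child to its
parent, and the following \emph{jumps}:
\begin{itemize}
\item from each index to the leaves containing it;
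\item from a witness $\eps[M].t$ to the node $\alpha[a]$, when $a$ occurs
  in $M$;
\item from a cut to the node $\alpha[a]$, when $a$ is free in the type of
  the cut.
\end{itemize}
The switched vertices are the leaves, the $\alpha$-nodes and the sums.
\end{definition}

Thus a switched vertex has no outgoing edge except the one to its parent,
and every edge from an unswitched vertex ends at a switched one.

\begin{definition}
For an index $i$ of $N$, let $N_i$ be the disjunction of the types of the
leaves containing $i$. An annotated sequent $N$ is an \emph{Herbrand net}
if its dependency graph is correct and $\T\vDash N_i$ for every index $i$
of $N$.
\end{definition}

When $\T$ is inconsistent we also count the empty forest as a net. It
arises only as the reduct of a net consisting of a single cut.

\subsection{Subnets of Herbrand nets}\label{sec:subnets}

A set $X$ of vertices of a graph is \emph{closed} if no edge enters it
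from outside. A switching $\sigma$ then restricts to a switching of $X$,
every switching of $X$ arises in this way, and we write $X_\sigma$ for the
subgraph of $G_\sigma$ induced by $X$. A \emph{subnet} is a closed set
that induces a correct graph. In the next four lemmas, $G$ is the
dependency graph of a nonempty Herbrand net.

\begin{lemma}\label{lem:count}
For a closed set $X$, the following are equivalent: $X$ is a subnet;
$X_\sigma$ is connected for some $\sigma$; the number of indices in $X$ is
one more than the number of cuts in $X$.
\end{lemma}
\begin{proof}
Each $X_\sigma$ is acyclic, so its number of components is its number of
vertices minus its number of edges. An index keeps no incoming edge, a cut
keeps two, and every other vertex keeps one. The number of components is
therefore the number of indices minus the number of cuts, whatever
$\sigma$ is.
\end{proof}

The \emph{kingdom} $k(v)$ of a vertex $v$ is the intersection of the
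subnets containing $v$, of which $G$ is one. It is closed. In any one tree
$G_\sigma$ it is an intersection of subtrees through $v$, and so it is
connected. Hence $k(v)$ is the smallest subnet containing $v$.

\begin{lemma}[Separation]\label{lem:sep}
If there is an edge from $u$ to $v$, then $v\notin k(u)$.
\end{lemma}
\begin{proof}
Call the edge $e$. If a switching $\sigma$ keeps $e$, then $G_\sigma-e$
has two components, $U\ni u$ and $V\ni v$. Choose such a $\sigma$ with $U$
as small as possible.

Suppose that an edge $f$ of $G$ goes from $V$ to a vertex $z\in U$. Then
$f$ is not kept by $\sigma$, so $z$ is switched. Let $z$ keep $f$ instead.
The edge discarded lies inside $U$, so $e$ is still kept, $V$ is still
connected, and $z$ is now attached to $V$. The component of $u$ has become
smaller, a contradiction. Hence $U$ is closed, and by
Lemma~\ref{lem:count} it is a subnet. It contains $u$ and omits $v$.
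\end{proof}

In particular a node $v$ is a root of $k(v)$. So $k(v)$ is also the
smallest subnet with $v$ as a root, which is how kingdoms are defined
in~\cite{McK}. (There a subnet is given by its nodes, the indices of its
leaves being left implicit.)

\begin{lemma}[Shape of kingdoms]\label{lem:shape}
Let $v$ be a node.
\begin{enumerate}
\item If $v$ is not a cut, then $k(v)\setminus\{v\}$ is a subnet.
\item Every switched vertex of $k(v)$ other than $v$ has a parent in
  $k(v)$.
\item If $v$ is a cut, or has only one incoming edge, then $k(v)$ is the
  disjoint union of $\{v\}$ and the kingdoms $k(u)$ of the vertices $u$
  with an edge to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a non-cut node of a subnet has no edge to that subnet, deleting it
leaves a closed set with the same indices and cuts, hence a subnet. This
gives (a), by separation, and (b), by minimality of $k(v)$.

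In (c), every switching keeps all the edges into $v$. No $k(u)$ contains
$v$, by separation, and if two of them met there would be a cycle through
$v$ in $G_\sigma$. Their union with $\{v\}$ is closed and connected, hence
a subnet. It is contained in $k(v)$, since $k(v)$ is a subnet containing
each $u$.
\end{proof}

\begin{lemma}[Scope]\label{lem:scope}
Let $X$ be closed, and let $a$ be the eigenvariable of a node in $X$. Then
$a$ is not free in the type of any node outside $X$, and does not occur in
$M$ for any witness $\eps[M].t$ outside $X$.
\end{lemma}
\begin{proof}
For the terms $M$ and the types of cuts, this is because there is no jump
into $X$. For the types of the other roots it holds in any annotated
sequent. We continue by induction from the roots. If $v\notin X$ has
parent $u$, then $u\notin X$. A variable free in the type of $v$ is free
in the type of $u$, or is the eigenvariable of $u$, or occurs in $M$ where
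$u=\eps[M].v$. None of these is possible for $a$.
\end{proof}

\subsection{Replacing a subnet}

\begin{lemma}[Replacement]\label{lem:replace}
Let $X$ be a subnet of a correct graph $G$, such that every edge leaving
$X$ ends at a switched vertex. Let $X'$ be a subnet of a graph $G'$ with
$G'\setminus X'=G\setminus X$. Suppose that every vertex outside $X'$ that
receives an edge from $X'$ in $G'$ receives an edge from $X$ in $G$. Then
$G'$ is correct.
\end{lemma}
\begin{proof}
Given a switching $\sigma'$ of $G'$, choose a switching $\sigma$ of $G$ as
follows. On $X$ it is arbitrary. Outside $X$ it agrees with $\sigma'$,
except that where $\sigma'$ keeps an edge from $X'$, it keeps an edge from
$X$ with the same target. The unswitched vertices outside receive no edge
from $X$ or $X'$. So contracting $X_\sigma$ in $G_\sigma$ and contracting
$X'_{\sigma'}$ in $G'_{\sigma'}$ give the same multigraph. Both contracted
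parts are trees, and contracting a subtree to a point does not affect
whether a multigraph is a tree. Hence $G'_{\sigma'}$ is a tree.
\end{proof}

\section{Cut-elimination}

\subsection{The basic cut-reduction steps}

The rules, called \emph{minimal reduction} in~\cite{McK}, are the
following. Here $F$ is the rest of the net.
\begin{align*}
\Prop:&& F,\ \{i\}\bowtie\{j\}
  &\ \leadsto\ F[i:=j]\\
\Comm:&& F,\ \alpha[a].t\bowtie(\eps[M].s)
  &\ \leadsto\ F[a:=M],\ t[a:=M]\bowtie s\\
\Dup:&& F,\ \alpha[a].t\bowtie(s_0+s_1)
  &\ \leadsto\ D(F),\ \tau_0(\alpha[a].t)\bowtie s_0,\
     \tau_1(\alpha[a].t)\bowtie s_1
\end{align*}
In \Prop, the index $i$ is replaced by $j$ in every leaf. In \Comm, the
substitution acts on types and on the first-order terms of witnesses, and
the cut type $\forall x.A\bowtie\exists x.\bar A$ becomes
$A[x:=M]\bowtie\bar A[x:=M]$.

In \Dup, $s_0$ and $s_1$ are nonempty sums. Let $K$ be the kingdom of
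$\alpha[a].t$, and let $\tau_0,\tau_1$ rename the eigenvariables and
indices of $K$ to two disjoint sets of fresh names. By
Lemma~\ref{lem:shape}(b), the roots of $K$ other than $\alpha[a].t$ are
cuts and witnesses. The forest $D(F)$ is obtained from $F$ by replacing
\begin{itemize}
\item each cut $d\in K$ by the two cuts $\tau_0d$ and $\tau_1d$;
\item each witness $w\in K$ whose parent is outside $K$ by the two
  summands $\tau_0w+\tau_1w$;
\item each index $i\in K$, in the leaves outside $K$, by the two indices
  $\tau_0i$ and $\tau_1i$.
\end{itemize}

\begin{example}
Let $\T=\{R(\mathsf0)\lor R(\mathsf1)\}$, and consider the net
\[
(\eps[a].\{i\}):\exists y.R(y),\qquad
\alpha[a].\{i\}\bowtie(\eps[\mathsf0].\{j\}+\eps[\mathsf1].\{j\})
:\forall x.\bar R(x)\bowtie\exists x.R(x).
\]
The kingdom of $\alpha[a]$ consists of that node, the witness $\eps[a]$,
the index $i$ and its two leaves. So \Dup{} gives
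\[
(\eps[a_0].\{i_0\}+\eps[a_1].\{i_1\}),\qquad
\alpha[a_0].\{i_0\}\bowtie(\eps[\mathsf0].\{j\}),\qquad
\alpha[a_1].\{i_1\}\bowtie(\eps[\mathsf1].\{j\}).
\]
Two \Comm{} steps and two \Prop{} steps leave
$(\eps[\mathsf0].\{j\}+\eps[\mathsf1].\{j\}):\exists y.R(y)$.
\end{example}

\begin{proposition}\label{prop:preserve}
Each rule takes an Herbrand net to an Herbrand net of the same type. After
\Dup, the two copies of $K$ are subnets of the reduct.
\end{proposition}
\begin{proof}
Let $N$ be the net and $c$ the cut reduced, with left child $p$ and right
child $q$. Put $K=k(p)$, $L=k(q)$ and $X=k(c)$. By
Lemma~\ref{lem:shape}(c),
\[ X=K\sqcup L\sqcup\{c\}. \]
By Lemma~\ref{lem:shape}(b), every edge leaving $X$ starts at an
unswitched vertex, and so ends at a switched one. By separation, all jumps
from $c$ end outside $X$. For each rule we check the types and the
formulae $N_i$, and exhibit the set $X'$ to which
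Lemma~\ref{lem:replace} applies.

\medskip\noindent\Prop.
Here $K=\{i,p\}$ and $L=\{j,q\}$, so $i\neq j$. The types in $F$ do not
change. If $p$ has type $P$, then $\T\vDash F_i\lor P$ and
$\T\vDash F_j\lor\bar P$. Hence $\T\vDash F_i\lor F_j$, which is the
condition on $j$ in the reduct. Take $X'=\{j\}$: a leaf that now contains
$j$ previously contained $i$ or $j$. (If there is no such leaf, then $j$
is an isolated vertex of a correct graph, so $F$ is empty and $\T$ is
inconsistent.)

\medskip\noindent\Comm.
Let $w=\eps[M].s$, so that $L=k(w)\sqcup\{q\}$ by
Lemma~\ref{lem:shape}(c). By Lemma~\ref{lem:scope}, $a$ occurs only in
$K$; in particular it is absent from $M$, from $s$ and from the cut type.
So $t[a:=M]$ has type $A[x:=M]$, the reduct is an annotated sequent of the
same type, and each $N_i$ becomes $N_i[a:=M]$.

Let $X'$ consist of $K\setminus\{p\}$, $k(w)\setminus\{w\}$ and the new
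cut. Every new jump starts in $X'$ and ends at a node $\alpha[b]$ that
received a jump from $c$ or from $w$. Such a node lies outside $X$. For
$c$ we have seen this already. For $w$, the node is not in $k(w)$, by
separation, and not in $K$, because $K$ is closed and omits $w$. Thus $X'$
is closed, and by Lemma~\ref{lem:shape}(a) it consists of two disjoint
subnets joined by a cut. It is therefore a subnet, and every edge leaving
it has a target that received an edge from $X$.

\medskip\noindent\Dup.
Let $h$ range over $\{0,1\}$. By Lemma~\ref{lem:scope}, $\tau_h$ fixes the
type of every node outside $K$. This includes $c$ and the sums that
receive copied witnesses, so the reduct is an annotated sequent of the
same type. For an index $i\in K$, the formula of $\tau_hi$ in the reduct
is $\tau_h(N_i)$. An index outside $K$ occurs in no leaf of $K$, so its
formula is unchanged.

Let $X'$ consist of $\tau_0K$, $\tau_1K$, $L\setminus\{q\}$, the two sums
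$s_h$ and the two new cuts $c_h$. The first three sets are disjoint and
closed in the reduct, and they induce the same graphs as $K$, $K$ and
$L\setminus\{q\}$ did in $N$. So they are subnets, the last by
Lemma~\ref{lem:shape}(a). Under any switching, the tree on $\tau_hK$ is
attached to the tree on $L\setminus\{q\}$ by the single path from
$\tau_hp$ through $c_h$ and $s_h$ to the witness chosen by $s_h$. Hence
$X'$ is a subnet. Every edge leaving $X'$ is a copy of an edge leaving
$X$, with the same target.
\end{proof}

\subsection{The principal lemma and weak normalization}

\begin{lemma}\label{lem:principal}
Let $N$ be an Herbrand net containing a cut, and let $r$ be the greatest
rank of its cuts. Then $N$ reduces to an Herbrand net with no cut of rank
greater than $r$ and with one cut fewer of rank $r$.
\end{lemma}
\begin{proof}
Among the cuts of rank $r$ choose one, $c$, whose kingdom has the fewest
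vertices. Let $p,q$ be its children, and put $K=k(p)$ and $L=k(q)$. A cut
in $K$ or $L$ has its kingdom inside $K$ or $L$, and these are proper
subsets of $k(c)$. So neither $K$ nor $L$ contains a cut of rank $r$.

If $r=0$, then $K$ and $L$ contain no cuts at all. By
Lemma~\ref{lem:count} each contains exactly one index. The leaves $p$ and
$q$ are therefore singletons, and \Prop{} removes $c$.

If $r>0$, we may write $p=\alpha[a].t$ and $q=(w_1+\dots+w_n)$. Apply
\Dup{} $n-1$ times, splitting off $w_1$, then $w_2$, and so on. All these
steps are available by Proposition~\ref{prop:preserve}. The first step
copies $K$. After each step, the $\alpha$-node facing the remaining
witnesses lies in one of the two copies just made. That copy is a subnet,
so it contains the kingdom copied at the next step. By induction, every
vertex copied is a vertex of $K$ or a renamed copy of one. Consequently no
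cut of rank $r$ is copied, and neither is any $w_j$, since $w_j$ lies in
$L$.

We have thus replaced $c$ by $n$ cuts with one witness each, and every
other cut created has rank less than $r$. Apply \Comm{} to these $n$ cuts
in turn. Each application lowers the rank of its own cut to $r-1$, and
changes neither the rank of any other cut nor its number of witnesses.
\end{proof}

\begin{theorem}[Weak normalization for Herbrand nets]
Every Herbrand net of type $\Gamma$ reduces, by finitely many applications
of \Prop, \Comm{} and \Dup, to a cut-free Herbrand net of type $\Gamma$.
\end{theorem}
\begin{proof}
As long as a cut remains, apply Lemma~\ref{lem:principal}. Each
application lexicographically decreases the pair consisting of the
greatest rank of a cut and the number of cuts of that rank, or removes the
last cut. So the process stops. By Proposition~\ref{prop:preserve}, every
forest along the way is an Herbrand net of type $\Gamma$.
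\end{proof}

\section{Conclusions and further work}

The termination argument uses the minimality of kingdoms twice: to find a
cut with no cut of the same rank on either side, and to confine each
duplication to the previous copy. Empires, the largest subnets with a
given root, obey no such bound, and McKinley gives a net that cannot be
normalized by copying them~\cite{McK}.

Proposition~\ref{prop:preserve} holds for every redex, but
Lemma~\ref{lem:principal} depends on the choice of cut. McKinley's
conjecture that minimal reduction is strongly normalizing is therefore not
settled by this argument.

\end{document}
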